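\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[OT2,T1]{fontenc}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bP}{\mathbf{Pic}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inv}{inv}
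\DeclareMathOperator{\coker}{coker}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title[Artin--Tate and Birch--Swinnerton-Dyer by counting line bundles]{Comparing the conjectures of Artin--Tate and Birch--Swinnerton-Dyer by counting line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40, 14G10, 14F22}
\keywords{Artin--Tate conjecture; Birch--Swinnerton-Dyer conjecture; Haar measure; Brauer group}

\begin{document}

\begin{abstract}
We give a direct proof of the equivalence between the Artin--Tate conjecture for a fibered surface over a finite field and the Birch--Swinnerton-Dyer conjecture for the Jacobian of its generic fiber. The bad fibers, on which nothing is assumed, are handled by one volume computation, which reduces to the class number formula for a curve. This replaces the comparison of the N\'eron model with the relative Picard functor used in the earlier direct proofs.
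\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Fix a smooth projective geometrically connected curve $S$ over $k=\mathbb F_q$, with function field $F$. Consider a smooth proper surface $X$ over $k$ and a flat morphism $\pi\colon X\to S$ whose generic fiber $C$ is smooth and geometrically connected. Write $J$ for the Jacobian of $C$. The purpose of this paper is to simplify the proof of the following result, which is \cite[Conjecture (d)]{Tate} and \cite[Theorem 1.1]{LRS}.

\begin{theorem}\label{main}
The surface $X$ satisfies the Artin--Tate conjecture if and only if $J$ satisfies the Birch--Swinnerton-Dyer conjecture.
\end{theorem}

The characteristic $p$ is arbitrary, and the $p$-parts of both formulas are included. The map $\pi$ need not have a section or be cohomologically flat, and it may have multiple fibers.

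\subsection{History}
Each conjecture is now known to be equivalent to the finiteness of a group: $\Br(X)$ by Tate and Milne \cite{Tate,Mil75}, and $\Sha(J/F)$ by Kato and Trihan \cite{KT}. By Artin and Grothendieck \cite[\S4]{Gro}, these two groups are finite together, and Theorem \ref{main} follows \cite{LLR05}. This deduction is short, but it rests on the much harder proofs of the two special value formulas themselves.

A direct comparison of the formulas was made in \cite[\S4]{Tate} for smooth $\pi$ with a section. It was extended by Gordon \cite{Gor} and by Liu, Lorenzini and Raynaud \cite{LLR04,LLR18}. The last ingredient was Geisser's formula \cite{Gei20} for the ratio of the orders of $\Br(X)$ and $\Sha(J/F)$, which generalizes \cite{Mil81,GA}. Lichtenbaum, Ramachandran and Suzuki \cite{LRS} then gave two shorter proofs.

For general $\pi$, all these direct proofs depend on the theorem \cite[Theorems 3.1 and 4.2]{LLR04} comparing $R^1\pi_*\cO_X$ with the Lie algebra of the N\'eron model of $J$. The first proof in \cite{LRS} also uses the local invariant cycle theorem and the computation of Tamagawa numbers by Raynaud and Bosch--Liu \cite{BL} (see \cite{Dok} for recent work on these numbers). The second proof uses instead the Weil-\'etale forms of the two conjectures established in \cite{Gei04,GS}.

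\subsection{Our approach}
None of the results in the last paragraph is needed. The local terms of the Birch--Swinnerton-Dyer formula at a place $v$ combine into the volume of $J(F_v)$, and we compute this volume directly on $X$ (Proposition \ref{local}). The line bundles that are trivial on a high-order thickening of the fiber form a small ball in $J(F_v)$, whose volume is given by Hensel's lemma. The index of this ball is given by a class number formula for the thickened fiber. The possible torsion in $R^1\pi_*\cO_X$ enters both factors and cancels. This computation is the main new point of the paper.

The overall plan is Tate's \cite[\S4]{Tate}, and Lemma \ref{lattice} is a computation made in \cite{Gor,LLR18,LRS}, done here on $\Pic(X)$ rather than $\NS(X)$. Lemma \ref{class} combines two familiar devices: comparison with the normalization, as in Jordan--Poonen \cite{JP}, and parallel d\'evissage of $\cO$ and $\cO^\times$. Flach and Siebel \cite[\S2]{FS} use the latter, together with the $p$-adic logarithm, for a related local computation in mixed characteristic.

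We also prove Geisser's formula and the Artin--Grothendieck theorem, in \S\ref{sec:geisser}. The counting argument there is Geisser's \cite[\S3]{Gei20}. We arrange it so that Lichtenbaum's duality for curves over local fields and Saito's duality for $\Gm$ are not needed. Apart from class field theory, the duality theorems used in this paper are Poincar\'e duality on $X$ with coefficients $\mu_n$ and the Cassels--Tate exact sequence.

\subsection*{Notations}
The order of a finite group $G$ is $[G]$. If $f$ is meromorphic at $s=1$, then $\ord f$ is its order there and $f^*$ is its leading coefficient in powers of $s-1$. The genus of $S$ is $g_S$, and $h=[\Pic^0(S)]$.

The letter $v$ denotes a closed point of $S$, with completed local ring $\cO_v$, local field $F_v$, and residue field $k_v$ of order $q_v$. The fiber $X_v$ is geometrically connected. Let $G_v$ be its set of irreducible components, $m_v$ their number, and $R_v=\Z^{G_v}/\Z X_v$. We put $\cM=R^1\pi_*\cO_X$; this coherent sheaf on $S$ has generic fiber $H^1(C,\cO_C)=\Lie J$.

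For $K=F$ or $F_v$, define positive integers $\delta_K$ and $a_K$ by
\[
\deg\Pic(C_K)=\delta_K\Z,\qquad a_K=[J(K):\Pic^0(C_K)].
\]
We drop the subscript $F$ and shorten the subscript $F_v$ to $v$.

\subsection{Discriminants}
Let $N$ be a finitely generated Abelian group with a real symmetric pairing. For a maximal independent family $(b_i)$ in $N$, the number
\[
\Delta(N)=\frac{|\det\langle b_i,b_j\rangle|}{[N:\sum\Z b_i]^2}
\]
does not depend on the family. On $\Pic(X)$, $\NS(X)$ and $R_v$ we use the pairing $(D\cdot E)\log q$, with intersection numbers taken over $k$. On $J(F)$ and its subgroups we use the N\'eron--Tate pairing.

\subsection{The Artin--Tate conjecture}
Let $P_i(X,t)=\det(1-t\,\mathrm{Frob}\mid H^i(X_{\bar k},\Q_\ell))$, where $\ell\ne p$ and $\mathrm{Frob}$ is the geometric Frobenius. Abbreviate the function $s\mapsto P_2(X,q^{-s})$ to $P_2$. Let $\rho$ be the rank of $\NS(X)$, let $A=(\Pic^0_{X/k})_{\mathrm{red}}$, and put $\alpha(X)=\chi(X,\cO_X)-1+\dim A$.

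\begin{conjecture}[Artin--Tate]\label{AT}
One has $\ord P_2=\rho$, the group $\Br(X)$ is finite, and
\[
P_2^*=[\Br(X)]\cdot\Delta(\NS(X))\cdot q^{-\alpha(X)}.
\]
\end{conjecture}

\subsection{The Birch--Swinnerton-Dyer conjecture}
Let $L_v(t)=\det(1-t\,\mathrm{Frob}_v\mid H^1(J_{\bar F},\Q_\ell)^{I_v})$, where $I_v$ is an inertia group at $v$, and let $L(s)=\prod_vL_v(q_v^{-s})^{-1}$. Write $r$ for the rank of $J(F)$ and $\cJ$ for the N\'eron model of $J$ over $S$. Let $c_v$ be the number of $k_v$-points of the component group of $\cJ_v$, and put $c(J)=\prod_vc_v$.

\begin{conjecture}[Birch--Swinnerton-Dyer]\label{BSD}
One has $\ord L=r$, the group $\Sha(J/F)$ is finite, and
\[
L^*=[\Sha(J/F)]\cdot\Delta(J(F))\cdot c(J)\cdot q^{\chi(S,\Lie\cJ)}.
\]
\end{conjecture}

We split Theorem \ref{main} into two statements. The first, proved in \S\ref{sec:proof}, involves no finiteness hypothesis.

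\begin{theorem}\label{analytic}
One has $\ord P_2-\rho=\ord L-r$ and
\[
\frac{P_2^*}{\Delta(\NS(X))\,q^{-\alpha(X)}}
=\frac{\prod_va_v\delta_v}{a^2\delta^2}\cdot
\frac{L^*}{\Delta(J(F))\,c(J)\,q^{\chi(S,\Lie\cJ)}}.
\]
\end{theorem}

The second is proved in \S\ref{sec:geisser}, independently of the first.

\begin{theorem}[Artin--Grothendieck, Geisser]\label{geisser}
If one of the groups $\Br(X)$ and $\Sha(J/F)$ is finite, then so is the other, and
\[
[\Br(X)]=\frac{\prod_va_v\delta_v}{a^2\delta^2}\cdot[\Sha(J/F)].
\]
\end{theorem}

\section{Preparations}

\subsection{Standard facts}\label{facts}
\leavevmode
\begin{enumerate}[label=(\alph*),leftmargin=2em,itemsep=4pt]
\item \emph{Zeta functions} \cite[\S4]{Tate}. We have $\NS(X)=\Pic(X)/A(k)$ and
\[
\zeta(X,s)=\frac{P_1(X,q^{-s})P_1(X,q^{1-s})}{(1-q^{-s})P_2(X,q^{-s})(1-q^{2-s})},\qquad
\zeta(S,s)=\frac{P_1(S,q^{-s})}{(1-q^{-s})(1-q^{1-s})}.
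\]
Moreover $P_1(X,1)=q^{\dim A}P_1(X,q^{-1})=[A(k)]$ and $P_1(S,1)=q^{g_S}P_1(S,q^{-1})=h$.

\item \emph{Divisors of degree one.} By F.~K.~Schmidt's theorem, every smooth projective geometrically connected curve over a finite field has a divisor of degree one. Fix such a divisor $e$ on $S$ and put $V=\pi^*e$. Then $V\cdot D=\deg(D|_C)$ for every divisor $D$ on $X$.

\item \emph{Heights.} The pairing on $R_v\otimes\Q$ is negative definite \cite[Theorem 9.1.23]{Liu}. So any lift to $X$ of a class $\gamma\in\Pic^0(C)$ can be corrected by a vertical $\Q$-divisor to a class $\tilde\gamma$ orthogonal to all vertical divisors. The N\'eron--Tate pairing of $\gamma$ and $\gamma'$ is $-(\tilde\gamma\cdot\tilde\gamma')\log q$; see \cite[p.~429]{Tate} and \cite[Remark 3.11]{LLR18}.

\item \emph{Rational divisor classes.} Let $\bP$ be the Picard scheme of $C$, and let $K=F$ or $F_v$. Since $H^3(K,\Gm)=0$ and $\Br(C_{K^{\mathrm{sep}}})=0$, the Hochschild--Serre spectral sequence gives
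\begin{equation}\label{HS}
0\to\Pic(C_K)\to\bP(K)\xrightarrow{\partial}\Br(K)\to\Br(C_K)\to H^1(K,\bP)\to0.
\end{equation}
The image $B_K$ of $\partial$ is killed by the degree of every closed point of $C_K$, hence by $\delta_K$. It is finite, because $\bP(F)$ is finitely generated and $\Br(F_v)=\Q/\Z$. Thus $a_K$ is indeed finite. If $X_v$ is smooth, then $\delta_v=1$ by (b) and Hensel's lemma, so $B_v=0$ and $a_v=1$.

\item \emph{Haar measures.} A Haar measure $\vol$ on $\Lie J\otimes F_v$ determines one on $J(F_v)$, through an invariant form of top degree. Any analytic chart at the origin whose differential is the identity matches the two measures on a small neighborhood of the origin. One has
\begin{equation}\label{neron}
\vol(J(F_v))=c_v\cdot L_v(q_v^{-1})\cdot\vol(\Lie\cJ\otimes\cO_v).
\end{equation}
Indeed, $J(F_v)=\cJ(\cO_v)$ surjects onto $\cJ(k_v)$, with kernel of volume $q_v^{-\dim J}\vol(\Lie\cJ\otimes\cO_v)$. Lang's theorem gives $[\cJ(k_v)]=c_v[\cJ_v^0(k_v)]$, and $[\cJ_v^0(k_v)]=q_v^{\dim J}L_v(q_v^{-1})$ as for any Abelian variety \cite[\S1]{Mil72}.
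\end{enumerate}

\subsection{The rank and discriminant of $\NS(X)$}

\begin{lemma}\label{lattice}
One has $\rho=2+r+\sum_v(m_v-1)$ and
\[
\Delta(\NS(X))=\Bigl(\frac{[A(k)]\log q}{h}\Bigr)^2\cdot a^2\delta^2\cdot\Delta(J(F))\cdot\prod_v\Delta(R_v).
\]
\end{lemma}

\begin{proof}
Filter $\Pic(X)$ by the classes pulled back from $S$, the classes of vertical divisors, and the classes of degree zero on $C$. A rational function on $X$ with vertical divisor lies in $F^\times$, so the graded pieces are
\[
\Pic(S),\qquad \textstyle\bigoplus_vR_v,\qquad \Pic^0(C),\qquad \delta\Z.
\]
This gives the rank. Form a maximal independent family in $\Pic(X)$ from $V$, lifts of maximal independent families in each $R_v$ and in $\Pic^0(C)$, and a class $H$ of degree $\delta$ on $C$. Its index is the product of the indices in the graded pieces, of which the first is $h$ and the last is $1$.

Replacing the lifts of the classes $\gamma\in\Pic^0(C)$ by the $\tilde\gamma$ of \S\ref{facts}(c) does not change the Gram determinant. The row and the column of $V$ each have one nonzero entry, namely $(V\cdot H)\log q=\delta\log q$. Expanding along them removes $V$ and $H$ and leaves a block diagonal matrix. Hence
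\[
\Delta(\Pic(X))=h^{-2}(\delta\log q)^2\cdot\Delta(\Pic^0(C))\cdot\prod_v\Delta(R_v).
\]
Finally, $\Delta(\NS(X))=[A(k)]^2\Delta(\Pic(X))$ and $\Delta(\Pic^0(C))=a^2\Delta(J(F))$.
\end{proof}

\subsection{The class number of an arbitrary curve}
Let $Y$ be a projective scheme of pure dimension one over a finite field. Let $\tilde Y$ be the normalization of $Y_{\mathrm{red}}$, and let $q_1,\dots,q_m$ be the orders of the constant fields of its components. The function $\zeta_Y(s)=\zeta(Y,s)$ has a pole of order $m$ at $s=1$, since it differs from $\zeta_{\tilde Y}$ in finitely many Euler factors. Write $\Pic^0(Y)$ for the group of line bundles of degree zero on every component.

\begin{lemma}\label{class}
The map $\Pic(Y)\to\Pic(\tilde Y)$ is surjective, the group $\Pic^0(Y)$ is finite, and
\[
\frac{[\Pic^0(Y)]}{[H^0(Y,\cO^\times)]}\cdot\frac{[H^0(Y,\cO)]}{[H^1(Y,\cO)]}
=\zeta_Y^*\cdot\prod_{i=1}^m\log q_i.
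\]
\end{lemma}

\begin{proof}
If $Y$ is smooth and connected of genus $g$, both sides equal $[\Pic^0(Y)]\,q_1^{1-g}/(q_1-1)$, by \S\ref{facts}(a) applied to $Y$ in place of $S$. This settles the case $Y=\tilde Y$.

Suppose that $Y$ is reduced. Let $\Spec E\subset Y$ and $\Spec\tilde E\subset\tilde Y$ be the finite subschemes cut out by the conductor. There is an exact sequence
\[
0\to H^0(Y,\cO^\times)\to H^0(\tilde Y,\cO^\times)\to\tilde E^\times/E^\times\to\Pic(Y)\to\Pic(\tilde Y)\to0,
\]
and a similar one for $\cO$ with middle term $\tilde E/E$. A finite ring is a product of local rings, so $[E]/[E^\times]=\zeta(\Spec E,1)$, and likewise for $\tilde E$. Passing from $\tilde Y$ to $Y$ therefore multiplies the left side by
\[
\frac{[\tilde E^\times/E^\times]}{[\tilde E/E]}=\frac{\zeta(\Spec E,1)}{\zeta(\Spec\tilde E,1)}=\frac{\zeta_Y^*}{\zeta_{\tilde Y}^*}.
\]

By induction, it remains to pass to $Y$ from a subscheme $Y'$ defined by an ideal $I$ of square zero. The surjections $\cO_Y\to\cO_{Y'}$ and $\cO_Y^\times\to\cO_{Y'}^\times$ both have kernel isomorphic to $I$, and $H^2(Y,I)=0$. Thus $\Pic(Y)\to\Pic(Y')$ is surjective with finite kernel. The first fraction on the left is multiplied by $[H^1(Y,I)]/[H^0(Y,I)]$ and the second by the inverse of this number. The right side does not change.
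\end{proof}

\subsection{The volume of $J(F_v)$}
Let $M=\cM\otimes\cO_v$, and let $\bar M=M/M_{\tor}$ be its image in $\Lie J\otimes F_v$. Normalize the Haar measure $\vol_v$ by $\vol_v(\bar M)=[M_{\tor}]^{-1}$. Comparing $\Lie\cJ$ and $\cM/\cM_{\tor}$ with a common subsheaf of full rank gives
\begin{equation}\label{product}
\prod_v\vol_v(\Lie\cJ\otimes\cO_v)=q^{\chi(S,\Lie\cJ)-\chi(S,\cM)},
\end{equation}
where almost all factors are $1$. This uses only that the two sheaves have the same generic fiber. Put
\[
\Lambda_v(s)=(1-q_v^{-s})(1-q_v^{1-s})\,\zeta(X_v,s),\qquad\text{so that}\quad\ord\Lambda_v=1-m_v.
\]

\begin{proposition}\label{local}
For every $v$, one has $\vol_v(J(F_v))=a_v\delta_v\cdot\Delta(R_v)\cdot\Lambda_v^*$.
\end{proposition}

\begin{proof}
Let $t$ be a uniformizer of $\cO_v$. The scheme $\cX=X\times_S\Spec\cO_v$ is regular and projective over $\cO_v$, and $M=H^1(\cX,\cO)$. Put
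\[
\cX_n=\cX\otimes\cO_v/t^n,\qquad U_n=\ker\bigl(\Pic(\cX)\to\Pic(\cX_n)\bigr)\qquad(n\ge1).
\]
Coherent sheaves on $\cX$ have no $H^2$. Hence $H^1(\cX_n,\mathcal L)=H^1(\cX,\mathcal L)/t^n$ for each line bundle $\mathcal L$, and the maps $\Pic(\cX_{n+1})\to\Pic(\cX_n)$ are surjective. Since $\Pic(\cX)=\varprojlim\Pic(\cX_n)$ by \cite[5.1.6]{EGA}, we have $\Pic(\cX)/U_n=\Pic(\cX_n)$ and $\bigcap_nU_n=0$. For $i\in G_v$, let $r_i$ be the degree over $k_v$ of the constant field of the normalized component $i$, and set
\[
\kappa=(\log q_v)^{m_v-1}\prod_{i\in G_v}r_i.
\]
We show that, for large $n$, the group $U_n$ embeds in $\Pic^0(C_{F_v})$ and
\begin{align}
[\Pic^0(C_{F_v}):U_n]&=\kappa^{-1}\,\delta_v\,\Delta(R_v)\cdot[\Pic^0(\cX_n)],\label{step1}\\
[\Pic^0(\cX_n)]&=\kappa\,\Lambda_v^*\cdot[M/t^nM],\label{step2}\\
\vol_v(U_n)&=[M/t^nM]^{-1}.\label{step3}
\end{align}
As $\Pic^0(C_{F_v})$ has index $a_v$ in $J(F_v)$, these three identities prove the proposition.

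\smallskip
\emph{Proof of \eqref{step1}.} Let $G\subset\Pic(\cX)$ be the group of classes of degree zero on the generic fiber. Since $\cX$ is regular, $\Pic^0(C_{F_v})=G/R_v$. Degrees over $k_v$ on the components define a map
\[
\phi\colon\Pic(\cX)\To\Hom(\Z^{G_v},\Z).
\]
Its kernel $G^0$ lies in $G$, and $G^0/U_n=\Pic^0(\cX_n)$. Its image is $\prod_ir_i\Z$, by the surjectivity in Lemma \ref{class} and Schmidt's theorem.

Let $d$ be the greatest common divisor of the multiplicities in $X_v$. Evaluation on $X_v$ maps $\Hom(\Z^{G_v},\Z)$ onto $d\Z$ with kernel $\Hom(R_v,\Z)$, and it maps the image of $\phi$ onto $\delta_v\Z$ with kernel $\phi(G)$. Therefore
\[
[\Hom(R_v,\Z):\phi(G)]=\frac d{\delta_v}\prod_ir_i.
\]
By \S\ref{facts}(c), $R_v\cap G^0$ is the torsion subgroup of $R_v$, which has order $d$. The definition of $\Delta$ gives
\[
[\Hom(R_v,\Z):\phi(R_v)]=\frac{d^2\Delta(R_v)}{(\log q_v)^{m_v-1}}.
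\]
For large $n$, the group $U_n$ meets the finite group $R_v\cap G^0$ trivially. It then embeds in $G/R_v$, with index
\[
[\phi(G):\phi(R_v)]\cdot[G^0:(R_v\cap G^0)+U_n]
=\frac{d\,\delta_v\,\Delta(R_v)}{\kappa}\cdot\frac{[\Pic^0(\cX_n)]}{d}.
\]

\smallskip
\emph{Proof of \eqref{step2}.} Apply Lemma \ref{class} to $Y=\cX_n$. Here $\zeta_Y=\zeta_{X_v}$, $q_i=q_v^{r_i}$ and $H^1(Y,\cO)=M/t^nM$. As $X_v$ is geometrically connected, $H^0(Y,\cO)$ is a local ring with residue field $k_v$, so the proportion of units in it is $1-q_v^{-1}$. We obtain
\[
\frac{[\Pic^0(\cX_n)]}{[M/t^nM]}=(1-q_v^{-1})\,\zeta_{X_v}^*\,(\log q_v)^{m_v}\prod_ir_i=\kappa\,\Lambda_v^*.
\]

\smallskip
\emph{Proof of \eqref{step3}.} Relative effective Cartier divisors on $\cX/\cO_v$ are parametrized by an open subscheme $T$ of the Hilbert scheme. It is smooth over $\cO_v$: over an Artinian base such a divisor has finite support, and one lifts it by lifting its local equations arbitrarily. Choose $D\in T(\cO_v)$ with $H^1(\cX,\cO(D))=0$, for instance a hypersurface section of large degree containing no component of $X_v$. Let $T_n\subset T(\cO_v)$ be the set of divisors congruent to $D$ modulo $t^n$. We claim that
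\[
U_n=\{\cO(D'-D): D'\in T_n\}.
\]
The inclusion $\supset$ is clear. Conversely, if $\mathcal L\in U_n$, then $\mathcal L(D)$ and $\cO(D)$ are isomorphic on $\cX_n$, so $H^1(\cX,\mathcal L(D))=0$ by Nakayama's lemma. The section defining $D$ on $\cX_n$ therefore lifts to a section of $\mathcal L(D)$, and the divisor of this section lies in $T_n$.

So the image of $U_n$ in $J(F_v)$ is the image of $T_n$ under the Abel map $D'\mapsto\cO(D'-D)$. The tangent module of $T$ along $D$ is $N=H^0(D,\cO_D(D))$, and \'etale coordinates identify $T_n$ with $t^nN$. Up to sign, the differential of the Abel map at $D$ is induced by the coboundary $N\to M$ of $0\to\cO\to\cO(D)\to\cO_D(D)\to0$. This coboundary is surjective by the choice of $D$.

In a chart of $J(F_v)$ as in \S\ref{facts}(e), the Abel map is thus a convergent power series $f$ without constant term, whose linear part $f_1$ maps $N$ onto $\bar M$. For large $n$, the series $t^{-n}f(t^nx)$, written in bases of $N$ and $\bar M$, converges on $N$, has integral coefficients, and is congruent to $f_1$ modulo $t$. By Hensel's lemma it maps $N$ onto $\bar M$. Hence $f(t^nN)=t^n\bar M$, and
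\[
\vol_v(U_n)=\vol_v(t^n\bar M)=q_v^{-n\dim J}[M_{\tor}]^{-1}.
\]
This equals $[M/t^nM]^{-1}$ once $t^n$ kills $M_{\tor}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
We compare both $P_2$ and $L$ with
\[
\Lambda(s)=\prod_v\Lambda_v(s)^{-1}=\frac{\zeta(S,s)\,\zeta(S,s-1)}{\zeta(X,s)}.
\]
By \S\ref{facts}(a), we have $\ord P_2=\ord\Lambda+2$ and
\[
P_2^*=\Bigl(\frac{[A(k)]\log q}{h}\Bigr)^2q^{g_S-\dim A}\,\Lambda^*.
\]
The Leray spectral sequence gives $\chi(X,\cO_X)=1-g_S-\chi(S,\cM)$, that is, $g_S-\dim A=-\alpha(X)-\chi(S,\cM)$. With Lemma \ref{lattice}, this yields
\begin{equation}\label{Xside}
\frac{P_2^*}{\Delta(\NS(X))\,q^{-\alpha(X)}}
=\frac{\Lambda^*\,q^{-\chi(S,\cM)}}{a^2\delta^2\,\Delta(J(F))\prod_v\Delta(R_v)}.
\end{equation}

If $X_v$ is smooth, then $\Lambda_v(s)=L_v(q_v^{-s})$ by smooth and proper base change. So $\Lambda(s)/L(s)$ is the finite product $\prod_vL_v(q_v^{-s})/\Lambda_v(s)$. Since $L_v(q_v^{-1})\neq0$ by \eqref{neron}, we get $\ord\Lambda=\ord L+\sum_v(m_v-1)$. The rank formula of Lemma \ref{lattice} now gives $\ord P_2-\rho=\ord L-r$.

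Finally, equate the two expressions for $\vol_v(J(F_v))$ in \eqref{neron} and Proposition \ref{local}, and apply \eqref{product}:
\[
\frac{\Lambda^*}{L^*}=\prod_v\frac{L_v(q_v^{-1})}{\Lambda_v^*}
=\prod_v\frac{a_v\delta_v\,\Delta(R_v)}{c_v\vol_v(\Lie\cJ\otimes\cO_v)}
=\frac{q^{\chi(S,\cM)}\prod_va_v\delta_v\,\Delta(R_v)}{c(J)\,q^{\chi(S,\Lie\cJ)}}.
\]
Substituting this in \eqref{Xside} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions about orders of vanishing in Conjectures \ref{AT} and \ref{BSD} are equivalent by Theorem \ref{analytic}. The finiteness assertions are equivalent by Theorem \ref{geisser}. When the groups are finite, dividing the formula of the first theorem by that of the second gives
\[
\frac{P_2^*}{[\Br(X)]\,\Delta(\NS(X))\,q^{-\alpha(X)}}
=\frac{L^*}{[\Sha(J/F)]\,\Delta(J(F))\,c(J)\,q^{\chi(S,\Lie\cJ)}}.\qedhere
\]
\end{proof}

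\section{A proof of Geisser's formula}\label{sec:geisser}

\subsection{Setup}
It remains to prove Theorem \ref{geisser}. By class field theory, $\Br(F)$ injects into $\bigoplus_v\Br(F_v)$, and $\sum\inv_v$ identifies the cokernel with $\Q/\Z$. The localization sequence identifies the same cokernel with $H^3(S,\Gm)$ \cite[II.2.1]{ADT}. We use three further classical results. Below, $\cO_v^h$ is the henselian local ring of $S$ at $v$, with fraction field $F_v^h$, and the cohomology of $\mu_n$ is flat cohomology.

\begin{enumerate}[label=(\Alph*),leftmargin=2.2em,itemsep=4pt]
\item \emph{Artin's vanishing theorem} \cite[Th\'eor\`eme 3.1]{Gro}, \cite[proof of Lemma 2.6]{Mil81}. One has $\Br(X\times_S\Spec\cO_v^h)=0$.

\item \emph{Poincar\'e duality}, due to Milne for the $p$-part \cite[\S\S1--2]{Mil86}. For every $n\ge1$, cup product gives a perfect pairing $H^3(X,\mu_n)\times H^2(X,\mu_n)\to\Z/n$. If $\epsilon\in H^1(k,\Z/n)$ takes the value $1$ on Frobenius, then $\epsilon\cup c_1(D)$ and $c_1(E)$ pair to $\pm D\cdot E$ for all $D,E\in\Pic(X)$.

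\item \emph{The Cassels--Tate sequence} \cite[Main Theorem]{GT}; see \cite{DH} for the flat duality used there. If $\Sha(J/F)$ is finite, then
\[
H^1(F,J)\To\bigoplus_vH^1(F_v,J)\To\Hom(J(F),\Q/\Z)
\]
is exact. The second map sends $(\xi_v)$ to $x\mapsto\sum\inv_v\langle x,\xi_v\rangle$. Here $J$ is identified with its dual, so that $x$ defines an extension $E_x$ of $J$ by $\Gm$, and $\langle x,\xi_v\rangle\in\Br(F_v)$ is the coboundary of $\xi_v$ for this extension.
\end{enumerate}

\subsection{Two lemmas}
Define
\[
W=\ker\Bigl(\Q/\Z=\coker\bigl(\Br(F)\to\textstyle\bigoplus_v\Br(F_v)\bigr)\To\coker\bigl(\Br(C)\to\prod_v\Br(C_{F_v})\bigr)\Bigr).
\]

\begin{lemma}\label{brauer}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The map $\Br(C)\to\prod_v\Br(C_{F_v})$ has kernel $\Br(X)$, and its image lies in the direct sum.
\item The group $W$ is killed by $\delta$. If $\Br(X)$ is finite, then $[W]=\delta$.
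\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Br(F_v^h)=\Br(F_v)$. The map $\Br(C_{F_v^h})\to\Br(C_{F_v})$ is injective, because every finitely generated $F_v^h$-subalgebra of $F_v$ has an $F_v^h$-point \cite{Gre}. So replacing $F_v$ by $F_v^h$ changes neither statement (i) nor the group $W$.

Since $X$ is regular, there is a localization sequence
\[
0\To\Br(X)\To\Br(C)\To\bigoplus_vH^3_{X_v}(X,\Gm)\To H^3(X,\Gm).
\]
By excision, the map $\Br(C)\to H^3_{X_v}(X,\Gm)$ factors through $\Br(C_{F_v^h})$, which injects into $H^3_{X_v}(X,\Gm)$ by (A). This proves (i). It also shows that the cokernel of $\Br(C)\to\bigoplus_v\Br(C_{F_v^h})$ injects into $H^3(X,\Gm)$. Localization sequences are compatible with $\pi^*$, so
\[
W=\ker\bigl(\pi^*\colon H^3(S,\Gm)\to H^3(X,\Gm)\bigr).
\]

Suppose that $b\in\Br(C)$ restricts to the image of $(b_v)\in\bigoplus_v\Br(F_v)$. For a closed point $x$ of $C$, the local invariants of $b(x)\in\Br(F(x))$ add up to $\deg(x)\sum_v\inv_vb_v$. This sum is zero by reciprocity, so $\delta W=0$.

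Now suppose that an integer $m\ge1$ kills $\Br(X)$, and put $n=m\delta$. Multiplication by $m$ on $\mu_n$ factors as $\mu_n\to\mu_\delta\hookrightarrow\mu_n$. In the Kummer sequences, the first map induces multiplication by $m$ on $\Br(X)$, and the second induces multiplication by $m$ on $\Pic(X)$. Hence, for each $y\in H^2(X,\mu_n)$, there is $E\in\Pic(X)$ with $my=m\,c_1(E)$. With $e$ and $V=\pi^*e$ as in \S\ref{facts}(b), the class $m\epsilon\cup c_1(V)$ therefore pairs with $y$ to $\pm m(V\cdot E)$. This is zero in $\Z/n$, since $\delta$ divides $V\cdot E$. By (B), we get $m\epsilon\cup c_1(V)=0$.

The class $\epsilon\cup c_1(e)$ generates $H^3(S,\mu_n)=H^1(k,\Pic(S_{\bar k})/n)$, which surjects onto the $n$-torsion of $H^3(S,\Gm)=\Q/\Z$. So the image of $m\epsilon\cup c_1(e)$ has order $\delta$, and we have just shown that it lies in $W$.
\end{proof}

The degree one component $\bP^1$ of $\bP$ is a torsor under $J$. We identify the dual of $J$ with $J$ by pulling back line bundles along the canonical map $C\to\bP^1$. The next identity goes back to Lichtenbaum \cite{Lic}.

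\begin{lemma}\label{gerbe}
For $x\in J(F_v)$, one has $\langle x,[\bP^1]\rangle=\pm\partial x$, with a universal sign.
\end{lemma}

\begin{proof}
Up to sign, $\langle x,[\bP^1]\rangle$ is the class of the $\Gm$-gerbe of lifts of $\bP^1$ to an $E_x$-torsor, and $\partial x$ is the class of the $\Gm$-gerbe of line bundles of class $x$ on the curve. A lift is a $\Gm$-torsor over $\bP^1$, and its pullback to the curve has class $x$. This defines a morphism of $\Gm$-gerbes, so their classes agree.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem \ref{geisser}]
For a functor $\Phi$ of fields, write $\lambda_\Phi$ for the map $\Phi(F)\to\bigoplus_v\Phi(F_v)$, when it is defined. We compare both $\Br(X)$ and $\Sha(J/F)$ with
\[
\Sigma=\ker\Bigl(H^1(F,\bP)\to\bigoplus_vH^1(F_v,\bP)\Bigr).
\]

First let $Q_K=\Br(K)/B_K$. Apply the snake lemma to the maps $\lambda$ and the two sequences
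\[
0\to Q_K\to\Br(C_K)\to H^1(K,\bP)\to0,\qquad 0\to B_K\to\Br(K)\to Q_K\to0
\]
coming from \eqref{HS}. Let $W'$ be the image of $W$ in $\coker\lambda_Q$. Using Lemma \ref{brauer}(i), we obtain exact sequences
\begin{gather*}
0\to\ker\lambda_Q\to\Br(X)\to\Sigma\to W'\to0,\\
0\to\ker\lambda_Q\to\bigl(\textstyle\bigoplus_vB_v\bigr)/B\to W\to W'\to0.
\end{gather*}
All groups in the second sequence are finite, by \S\ref{facts}(d) and Lemma \ref{brauer}(ii). Hence $\Br(X)$ is finite exactly when $\Sigma$ is. In that case $[W]=\delta$, and
\begin{equation}\label{count1}
[\Br(X)]=[\Sigma]\cdot\frac{\prod_v[B_v]}{[B]\,\delta}.
\end{equation}

Next define the period $\delta_K'$ by $\deg\bP(K)=\delta'_K\Z$. It divides $\delta_K$, so $\delta_v'=1$ for almost all $v$. The sequence $0\to J\to\bP\to\Z\to0$ gives
\[
0\To\Z/\delta_K'\To H^1(K,J)\To H^1(K,\bP)\To0,
\]
where $1$ maps to $[\bP^1]$. Let $u\colon\Z/\delta'\to\bigoplus_v\Z/\delta_v'$ be the natural map, and let $\Theta$ be the image of $\bigoplus_v\Z/\delta'_v$ in the cokernel of $H^1(F,J)\to\bigoplus_vH^1(F_v,J)$. The snake lemma gives
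\[
0\to\ker u\to\Sha(J/F)\to\Sigma\to\coker u\to\Theta\to0.
\]
So $\Sha(J/F)$ is also finite exactly when $\Sigma$ is, which proves the first assertion.

Assume now that these groups are finite. By (C) and Lemma \ref{gerbe}, $\Theta$ is the group of characters of $J(F)$ generated by the $\inv_v\circ\,\partial$. As $\Br(F)$ injects into $\bigoplus_v\Br(F_v)$, the common kernel of these characters is $J(F)\cap\ker\partial=\Pic^0(C)$. Thus $[\Theta]=a$, and
\begin{equation}\label{count2}
[\Sigma]=[\Sha(J/F)]\cdot\frac{\prod_v\delta_v'}{\delta'\,a}.
\end{equation}

Finally, filtering $B_K=\bP(K)/\Pic(C_K)$ by the degree shows that $[B_K]\,\delta_K'=a_K\delta_K$. With this identity, the product of \eqref{count1} and \eqref{count2} is the required formula.
\end{proof}

\end{document}
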